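\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks[4]

\begin{document}

\title{\large\textbf{UNIQUENESS OF WEAK SOLUTIONS FOR DEGENERATE\\
TWO-PHASE FLOWS IN POROUS MEDIA}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The classical model for two immiscible incompressible fluids in a porous medium couples Darcy's law with a parabolic equation for the saturation, which degenerates at both pure phases. Weak solutions have been known to exist for some forty years. The available uniqueness theorems, however, require the derivative of the total mobility to vanish where the capillary diffusion does, and the standard constitutive laws violate this condition. Here we remove it. For a homogeneous medium with periodic boundary conditions, in two or three dimensions and with gravity and distributed wells, we prove that every H\"older continuous initial saturation generates exactly one weak solution. We also obtain a Lipschitz dependence estimate. Pure phases may occupy open sets, and neither the data nor the viscosity ratio are assumed to be small. The result covers the Brooks-Corey laws and the Corey laws with exponents at least two.

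\medskip\noindent
\textbf{Keywords}: two-phase flow, porous media, Darcy's law, degenerate parabolic equations, uniqueness, weighted estimates.

\medskip\noindent
\textbf{AMS Subject Classification 2020}: 35A02, 35K65, 35Q35, 76S05.
\end{abstract}

\section{Introduction}

Two immiscible incompressible fluids filling a porous medium, such as water and oil in a reservoir, are usually described by the Muskat-Leverett model (cf., e.g., \cite{AKM,CJ}). For a homogeneous and isotropic medium, its global pressure formulation reads
\begin{align}
&s_t+\dv\big(f(s)u+b(s)\big)=\Delta\beta(s)+f(s_I)q^+-f(s)q^-,\label{sy1}\\
&u=-\lambda(s)\nabla p+g(s),\label{sy2}\\
&\dv u=q^+-q^-,\label{sy3}
\end{align}
in $\Omega\times(0,T)$, with the initial condition
\begin{equation}
s(0)=s_0.\label{sy4}
\end{equation}
We take $\Omega$ to be a flat torus of dimension $d=2,3$. The unknowns are the saturation $s\in[0,1]$ of the wetting fluid, the total velocity $u$ and the global pressure $p$. The injection and production rates $q^\pm$ and the injected saturation $s_I$ are given. In terms of the phase mobilities $\lambda_w,\lambda_n$ and of the capillary pressure $p_c$, we have
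$$
\lambda=\lambda_w+\lambda_n,\qquad f=\frac{\lambda_w}{\lambda},\qquad
\beta'=\frac{\lambda_w\lambda_n}{\lambda}|p_c'|.
$$
The vectors $b$ and $g$ account for gravity. The former is proportional to $\lambda_w\lambda_n/\lambda$, while the latter is a linear combination of $\lambda_w$ and $\lambda_n$. Since $\lambda_w(0)=\lambda_n(1)=0$, the diffusion degenerates at both pure phases.

Existence of weak solutions is well understood (see \cite{AD,AKM,Ar,CJ,C1,KL,KS}), and so is the continuity of the saturation (see \cite{AD,C2,DGV,U}). Much less is known about uniqueness when $d\geq2$ and the degeneracy is actually attained. To our knowledge, the best results are those of Chen \cite{C1,C2} (cf.\ also the stability estimate in \cite{CPV}). They need the coefficients of the system, and in particular the total mobility, to satisfy a condition of the form
\begin{equation}
|\lambda(\xi)-\lambda(\xi')|^2\leq C(\xi-\xi')\big(\beta(\xi)-\beta(\xi')\big).\label{old}
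\end{equation}
This forces $\lambda'(0)=\lambda'(1)=0$. Yet the simplest Corey law, $\lambda_w=s^2/\mu_w$ and $\lambda_n=(1-s)^2/\mu_n$, gives $\lambda'(0)=-2/\mu_n$, and the other Corey and Brooks-Corey laws behave in the same way. The recent uniqueness result \cite{CKLSZ}, which concerns a related model, assumes additional smoothness of the chemical potential. Our aim is to prove uniqueness without \eqref{old} and without extra hypotheses on the solutions.

In outline, our approach resembles the strategy used by Frigeri, Grasselli and Krej\v c\'\i\ \cite{FGK} for the nonlocal Cahn-Hilliard-Navier-Stokes system (see \cite{CFG} for its counterpart with Darcy's law). There, the order parameter is first controlled pointwise by an argument which asks very little of the velocity. This control makes the flow regular. The difference of two solutions is then measured in the dual of $H^1$, and the monotonicity of the diffusion absorbs the terms coming from the flow equation. The last step relies on a positive lower bound for the diffusion coefficient. In our case the difference $z$ of two saturations is controlled in $L^2$ only with the degenerate weight $\beta'(s)$, whereas the difference of the velocities is a singular integral of $z$, with no weight.

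To close this gap we make three observations. First, a suitable concave function of $s$ is a supersolution, and this yields a Hardy-type estimate for $\nabla(1-\Delta)^{-1}z$ near the fronts. Second, the same estimate holds for $(1-\Delta)^{-1/2}Z$, where $Z$ is a nonnegative majorant of $|z|$. This potential dominates the difference of the pressures pointwise. Third, interpolating between the two estimates allows us to sum the contributions of all the saturation levels.

Several ingredients have known antecedents. The computation behind the first observation, as well as the idea of joining two solutions by a path of smooth ones, is akin to the Eulerian calculus of \cite{OW,CLSS}. The second one combines the duality estimate for nonnegative solutions (see \cite{Pi}) with a variant of the pointwise inequality of \cite{CC}. H\"older continuity of the saturation goes back to \cite{C2,U}; we give a short proof of the uniform version that we need.

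\section{Notation and known results}

A two-dimensional solution is also a three-dimensional one, independent of $x_3$. Hence we suppose $d=3$. The periods play no role and we take $\Omega=\mathbb R^3/\mathbb Z^3$, with distance $|x-y|$. We write $\Omega_T=\Omega\times(0,T)$ and $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$. The notation $X\simeq Y$ means $C^{-1}Y\leq X\leq CY$.

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and let $V=H^1(\Omega)$. We introduce
$$
\Lambda=(1-\Delta)^{1/2},\qquad \cN=\Lambda^{-2},\qquad
\|w\|_V=\|\Lambda w\|,\qquad\|z\|_{V'}=\|\Lambda^{-1}z\|.
$$
The kernel of $\Lambda^{-1}$ is $\simeq|x|^{-2}$, and the kernel $\Gamma$ of $\cN$ is $\simeq|x|^{-1}$. If $Z\geq0$, then $\|Z\|_{L^1}\leq\|Z\|_{V'}$, so that
\begin{equation}
0\leq\cN Z\leq C\big(\delta\Lambda^{-1}Z+\delta^{-1}\|Z\|_{V'}\big),\qquad\forall\delta>0.\label{pot}
\end{equation}
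Moreover, since $e^{-t\Lambda}$ preserves positivity, for $\phi\in C^2(\Omega)$ we have
\begin{equation}
\phi\geq0,\quad\phi(y)=0\qquad\Longrightarrow\qquad\Lambda\phi(y)\leq0.\label{maxp}
\end{equation}

Setting $a=\beta'$ and $\sigma(\xi)=\xi(1-\xi)$, we assume throughout the following.
\begin{description}
\item[(H1)] $\beta\in C^1([0,1])\cap C^2(0,1)$, $\beta(0)=0$, and $a(\xi)\simeq\xi^{m_0}(1-\xi)^{m_1}$ for some $m_0,m_1>0$.
\item[(H2)] $f,b\in C^1([0,1])$, $f$ is nondecreasing, $f(0)=0$, $f(1)=1$, and
$$|f'|^2+|b'|^2+\sigma f'\leq Ca.$$
\item[(H3)] $\lambda,g\in C^{1,\nu}([0,1])$ for some $\nu>0$, and $\lambda>0$.
\item[(H4)] $q^\pm,s_I\in L^\infty(\Omega_T)$, $q^\pm\geq0$, $0\leq s_I\leq1$, and $\int_\Omega(q^+-q^-)=0$ for a.e.\ $t$.
\end{description}

\begin{oss}\label{laws}
Let $\lambda_w=s^{n_0}/\mu_w$, $\lambda_n=(1-s)^{n_1}/\mu_n$, and let $p_c\in C^2(0,1)$ satisfy $|p_c'|\simeq s^{-l_0}(1-s)^{-l_1}$ with $0\leq l_i<n_i$. Then $m_i=n_i-l_i$ and $|f'|+|b'|\leq Cs^{n_0-1}(1-s)^{n_1-1}$. Thus (H1)--(H3) hold whenever $n_i+l_i\geq2$, for arbitrary viscosities $\mu_w,\mu_n$. They also hold for the Brooks-Corey laws
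$$
\lambda_w=\frac{s^{3+2/\gamma}}{\mu_w},\qquad
\lambda_n=\frac{(1-s)^2(1-s^{1+2/\gamma})}{\mu_n},\qquad p_c=p_0s^{-1/\gamma},
$$
for all $\gamma>0$, with $m_0=2+1/\gamma$ and $m_1=3$. Condition \eqref{old} fails in all these cases.
\end{oss}

It is convenient to allow a bounded forcing term $e$ in Darcy's law, namely
\begin{equation}
u=-\lambda(s)\nabla p+g(s)+e.\label{sy2e}
\end{equation}
We call $(P_e)$ the problem \eqref{sy1}, \eqref{sy2e}, \eqref{sy3}, \eqref{sy4}. A \emph{weak solution} is a triplet $[s,u,p]$ which solves the equations in the sense of distributions, attains $s_0$ in $V'$, and satisfies
$$
0\leq s\leq1,\quad\beta(s)\in L^2(0,T;V),\quad s_t\in L^2(0,T;V'),\quad p\in L^\infty(0,T;V).
$$
Pressures always have zero mean. Weak solutions to \eqref{sy1} alone, for a given $u$, are defined in the same way.

We recall some classical elliptic estimates (see \cite{GM,GT}). The first one is the De Giorgi-Nash theorem combined with Caccioppoli's inequality.

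\begin{lem}\label{ell}
Let $\lambda_*$ be measurable with $K^{-1}\leq\lambda_*\leq K$, and consider the equation $-\dv(\lambda_*\nabla p-F)=q$ in $\Omega$.
\begin{itemize}
\item[(i)] If $p\in V$ and $|F|,|q|\leq K$, then $\int_{B_r}|\nabla p|^2\leq Cr^{1+2\alpha}$ for all balls, where $C,\alpha>0$ depend only on $K$.
\item[(ii)] If, in addition, $\lambda_*$ and $F$ are bounded in $C^{\alpha'}(\Omega)$, $0<\alpha'<1$, then so is $\nabla p$.
\item[(iii)] If $\lambda_*$ is bounded in $C^{\alpha'}(\Omega)$ and $q=0$, then $F\mapsto\nabla p$ is bounded on $L^l(\Omega)^3$ for $1<l<\infty$.
\end{itemize}
\end{lem}

The equation $s_t=\Delta\beta(s)$ has a unique global weak solution for every initial datum with values in $[0,1]$ (see \cite{V}). Urbano's interior H\"older estimate \cite{U,U2} and parabolic scaling give

\begin{lem}\label{urb}
There exist $C,\gamma_0>0$, depending only on $\beta$, such that every weak solution $0\leq s\leq1$ to $s_t=\Delta\beta(s)$ in $\Omega\times(t_0-r^2,\infty)$ satisfies
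$$\operatorname{osc}_{Q_\rho}s\leq C(\rho/r)^{\gamma_0},\qquad0<\rho\leq r\leq1/2.$$
\end{lem}

Differences of solutions are governed by operators of the form
$$
\cL z=z_t-\Delta(Az)+\dv(Bz)+B_0z,
$$
whose coefficients are measurable and satisfy
\begin{equation}
A\geq0,\qquad A^2+|B|^2+B_0^2\leq KA.\label{coef}
\end{equation}
The equation $\cL z=G$ can be written as
\begin{equation}
z_t=-\Lambda^2(Az)+R+G,\qquad\|R\|_{V'}\leq C\|\sqrt Az\|,\label{rew}
\end{equation}
where $R=Az-\dv(Bz)-B_0z$.

\begin{lem}\label{lin}
If $z\in L^2(0,T;H)$ and $\cL z=G\in L^2(0,T;V')$, then
\begin{equation}
\frac d{dt}\|z\|_{V'}^2+\|\sqrt Az\|^2\leq C\|z\|_{V'}^2+2\langle G,\cN z\rangle,\label{en}
\end{equation}
with $C$ depending only on $K$. If $\inf A>0$, there is exactly one such solution for each $G$ and each $z(0)\in H$, and it is nonnegative when $G$ and $z(0)$ are.
\end{lem}

\begin{proof}
Estimate \eqref{en} follows by testing \eqref{rew} with $\cN z$. Existence and uniqueness are given by Lions' theorem in the triplet $H\subset V'\subset H^{-2}(\Omega)$. For the last claim we mollify the coefficients and the data, apply the maximum principle, and pass to the weak limit in $L^2(\Omega_T)$.
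\end{proof}

Let $s,\tilde s$ solve \eqref{sy1} with bounded velocities $u,\tilde u$ and injected saturations $s_I,\tilde s_I$. Set $z=\tilde s-s$, $v=\tilde u-u$ and, for any function $\chi$, $\chi^\sharp=\int_0^1\chi'(s+\tau z)d\tau$. Then
\begin{align}
&\cL z=-\dv(f(s)v)+q^+\big(f(\tilde s_I)-f(s_I)\big),\label{diff}\\
&A=\beta^\sharp,\qquad B=f^\sharp\tilde u+b^\sharp,\qquad B_0=q^-f^\sharp,\label{ABB}
\end{align}
and \eqref{coef} holds by (H2) and Jensen's inequality.

\section{H\"older continuity and regular solutions}

We begin with a pointwise control of the saturation. It only requires a bound on the velocity which Darcy's law provides whatever the regularity of $s$.

\begin{prop}\label{hol}
Let $s$ be a weak solution to \eqref{sy1}, \eqref{sy4} and suppose that, for some $\alpha_0\in(0,1/4]$,
$$
\|s_0\|_{C^{\alpha_0}}\leq K,\qquad\int_{B_r}|u(t)|^2\leq Kr^{1+2\alpha_0},
$$
for all balls and a.e.\ $t$. Then $\|s\|_{C^\alpha(\Omega\times[0,T])}\leq C$, where $\alpha,C>0$ depend only on $\alpha_0$, $K$, $T$ and the constants in (H1)--(H4).
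\end{prop}

\begin{proof}
We have $s_t-\Delta\beta(s)=\dv F+h$ with $|F|\leq C(1+|u|)$ and $|h|\leq C$. Extend $s$ by $s_0$ for $t<0$. Fix $x_0\in\Omega$, $t_0\in(0,T]$, $r\leq1/2$, and set $t_1=\max\{t_0-r^2,0\}$. If $t_1>0$, let $\tilde s$ solve $\tilde s_t=\Delta\beta(\tilde s)$ with $\tilde s(t_1)=s(t_1)$. Otherwise let $\tilde s\equiv s_0(x_0)$. The weight
$$\zeta(x)=\Big(1+r^{-2}\sum_{i=1}^3\sin^2\pi(x_i-x_{0i})\Big)^{-1}$$
satisfies $r|\nabla\zeta|+r^2|\Delta\zeta|\leq C\zeta$. The functions $y=\zeta(s-\tilde s)$ and $\mu=\zeta(\beta(s)-\beta(\tilde s))$ solve
$$
y_t=\Delta\mu-2\dv\Big(\mu\frac{\nabla\zeta}\zeta\Big)+\mu\frac{\Delta\zeta}\zeta+\dv(\zeta F)-F\cdot\nabla\zeta+\zeta h.
$$
Summing over dyadic annuli, we find
$$\|\zeta F\|^2+\|\zeta h\|^2\leq Cr^{1+2\alpha_0},\qquad\|y(t_1)\|^2\leq Cr^{3+2\alpha_0}.$$
We test the equation with $\psi=(r^{-2}-\Delta)^{-1}y$ and set $Y^2=\|\nabla\psi\|^2+r^{-2}\|\psi\|^2$, so that $Y\leq r\|y\|$. This gives
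$$
\frac12\frac d{dt}Y^2+(\mu,y)\leq C\big(r^{-1}\|\mu\|+\|\zeta F\|+\|\zeta h\|\big)Y.
$$
Since $\|\mu\|^2\leq C(\mu,y)$, we infer
$$\frac d{dt}Y^2+(\mu,y)\leq Cr^{-2}Y^2+Cr^{3+2\alpha_0},$$
and the Gronwall lemma yields $\int_{t_1}^{t_0}(\mu,y)\,dt\leq Cr^{5+2\alpha_0}$. By (H1) we have $|\xi-\xi'|^n\leq C(\xi-\xi')(\beta(\xi)-\beta(\xi'))$ with $n=2+\max\{m_0,m_1\}$. Hence
$$r^{-5}\int_{Q_r}|s-\tilde s|\leq Cr^{2\alpha_0/n},$$
the part of $Q_r$ where $t<0$ being estimated directly. Take now $\rho=r^{1+\vartheta}$ with $\vartheta=\alpha_0/(5n)$. On account of Lemma \ref{urb}, we obtain
$$
\rho^{-5}\int_{Q_\rho}|s-\tilde s(x_0,t_0)|\leq C\big(r^{\vartheta\gamma_0}+r^{\alpha_0/n}\big).
$$
The right-hand side is bounded by a fixed positive power of $\rho$, and Campanato's criterion concludes the proof.
\end{proof}

Suppose now that, for some $\alpha_0,K>0$,
\begin{equation}
0\leq s_0\leq1,\qquad\|s_0\|_{C^{\alpha_0}}+\|e\|_{L^\infty(0,T;C^{\alpha_0})}\leq K.\label{data}
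\end{equation}
We apply Lemma \ref{ell}(i), then Proposition \ref{hol}, and finally Lemma \ref{ell}(ii). It follows that every weak solution to $(P_e)$ satisfies
\begin{equation}
\|s\|_{C^\alpha(\Omega\times[0,T])}+\|\nabla p\|_{L^\infty(0,T;C^\alpha)}+\|u\|_{L^\infty(0,T;C^\alpha)}\leq C,\label{reg}
\end{equation}
where $\alpha$ and $C$ depend on $s_0$ and $e$ only through $\alpha_0$ and $K$, and do not depend on $s_I$.

Given $\varepsilon\in(0,1/2)$, we say that the data are \emph{$\varepsilon$-regular} if \eqref{data} holds, $s_0$ is smooth, and $s_0,s_I$ take values in $[\varepsilon,1-\varepsilon]$.

\begin{prop}\label{regsol}
Let the data be $\varepsilon$-regular.
\begin{itemize}
\item[(i)] For every bounded $u$ satisfying \eqref{sy3}, problem \eqref{sy1}, \eqref{sy4} has a unique weak solution, and
\begin{equation}
\varepsilon\leq s\leq1-\varepsilon,\quad\nabla s\in L^\infty(\Omega_T),\quad s_t,\nabla^2s\in L^l(\Omega_T)\quad\forall l<\infty.\label{strong}
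\end{equation}
\item[(ii)] Problem $(P_e)$ has a unique weak solution, and \eqref{strong} holds. For fixed $\varepsilon,\alpha_0,K,s_I$, the map $[s_0,e]\mapsto s$ is continuous from $H\times L^\infty(\Omega_T)^3$ to $C(\Omega\times[0,T])$.
\end{itemize}
\end{prop}

\begin{proof}
Owing to \eqref{sy3}, equation \eqref{sy1} takes the form
\begin{equation}
s_t+\big(f'(s)u+b'(s)\big)\cdot\nabla s-\Delta\beta(s)=q^+\big(f(s_I)-f(s)\big).\label{nd}
\end{equation}
The constants $\varepsilon$ and $1-\varepsilon$ are a subsolution and a supersolution, respectively, and between them the equation is uniformly parabolic. The classical theory (see \cite{LSU}) thus gives a solution satisfying \eqref{strong}. Its uniqueness follows from \eqref{diff} and \eqref{en}. This proves (i).

Consider the functions $\hat s$ with values in $[0,1]$ whose norm in $C^\alpha(\Omega\times[0,T])$ is at most $C_1$. They form a compact convex subset of $C(\Omega\times[0,T])$. Given $\hat s$, we solve \eqref{sy2e}, \eqref{sy3} with $\hat s$ in place of $s$. The resulting $u$ is bounded, and (i) provides $s$. Since the bound in Lemma \ref{ell}(i) is independent of $\alpha$ and $C_1$, Proposition \ref{hol} allows us to choose them so that $\hat s\mapsto s$ maps the set into itself. This map is continuous, by the energy estimate for $p$, \eqref{diff}, \eqref{en} and compactness. Schauder's theorem then gives a solution to $(P_e)$.

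Every weak solution to $(P_e)$ satisfies \eqref{strong}, by \eqref{reg} and (i). For two such solutions we have $A\geq c_\varepsilon>0$ and $\|v\|\leq C(\|z\|+\|\tilde e-e\|)$. As in \cite{FGK}, the term $\|\sqrt Az\|^2$ in \eqref{en} then absorbs the contribution of $v$, and we get
$$\sup_{[0,T]}\|z\|_{V'}\leq C_\varepsilon\big(\|z(0)\|+\|\tilde e-e\|_{L^\infty(\Omega_T)}\big).$$
Interpolation with \eqref{reg} completes the proof.
\end{proof}

Our task is to show that the last constant can be taken independent of $\varepsilon$.

\section{Uniform estimates for the linearized problem}

In this section $[s,u,p]$ is the solution to $(P_e)$ with $\varepsilon$-regular data, and $\kappa\in(0,1/4]$ is a parameter which will be fixed in Section 5. The constants may depend on $\kappa$, $\alpha_0$, $K$, $T$ and (H1)--(H4), but never on $\varepsilon$.

\begin{lem}\label{wei}
There exist $\eta,W\in C([0,1])\cap C^2(0,1)$ such that $W'=\eta'a$ and
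\begin{equation}
\eta\simeq\sigma^\kappa,\qquad|\eta'|\leq C\sigma^{\kappa-1},\qquad-\eta''\simeq\sigma^{\kappa-2},\qquad W\simeq\sigma^\kappa a.\label{etaW}
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho=\sigma^{\kappa-2}+\varrho_0$, where $0\leq\varrho_0\in C_c^\infty(0,1)$, and set
$$\eta(\xi)=\int_0^1\min\{\xi(1-\tau),\tau(1-\xi)\}\varrho(\tau)d\tau.$$
Then $-\eta''=\varrho$ and the first three properties hold. Moreover, $\eta'\simeq\sigma^{\kappa-1}$ near $0$ and $-\eta'\simeq\sigma^{\kappa-1}$ near $1$. An integration by parts gives
$$\int_0^1\eta'a\,d\xi=\int_0^1\varrho(\xi)\big(\beta(\xi)-\xi\beta(1)\big)d\xi.$$
As $a(0)=a(1)=0$, the last factor is negative near $0$ and positive near $1$. We can therefore choose $\varrho_0$ so that the integral vanishes. Then $W(\xi)=\int_0^\xi\eta'a$ first increases, then decreases, and vanishes at both endpoints. Hence it is positive in $(0,1)$, and (H1) gives $W\simeq\sigma^\kappa a$.
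\end{proof}

When they are regarded as functions on $\Omega_T$, the symbols $a,\sigma,\eta,W$ stand for their compositions with $s$. We define
$$\omega=-\eta''(s)a(s)|\nabla s|^2,\qquad\overline\omega(t)=\int_\Omega\omega,\qquad
\cH(w)=\int_\Omega\big(\omega w^2+W|\nabla w|^2\big),$$
and we notice that
\begin{equation}
a\eta\simeq W\leq Ca,\qquad a|\nabla\eta|=|\nabla W|\leq C\sigma^{\kappa-1}a|\nabla s|\simeq\sqrt{W\omega}.\label{gradW}
\end{equation}

Let us multiply \eqref{nd} by $\eta'(s)$. We have $\eta'(s)\Delta\beta(s)=\Delta W+\omega$. By (H2) and \eqref{reg}, the convective term is bounded by $C\sigma^{\kappa-1}\sqrt a|\nabla s|\leq\omega/2+C$. The source term is bounded from below. Indeed, near $s=0$ we have $\eta'>0$ and $f(s_I)-f(s)\geq-Cs$, and the situation near $s=1$ is symmetric. Therefore
\begin{equation}
\partial_t\eta-\Delta W\geq\frac\omega2-C,\qquad\mbox{whence}\qquad\int_0^T\overline\omega\,dt\leq C.\label{super}
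\end{equation}

To label the saturation levels we use
$$\ell(\xi)=\log_2\frac\xi{1-\xi},\qquad I_j=\{\xi:|\ell(\xi)-j|\leq2\},\qquad\sigma_j=2^{-|j|},\qquad j\in\mathbb Z.$$
The intervals $I_j$ have bounded overlap. On $I_j$ we have $\sigma\simeq\sigma_j$, $\ell'\simeq\sigma_j^{-1}$ and $W\simeq W_j:=\max_{I_j}W$.

The next lemma is a one-sided substitute for the Leibniz rule.

\begin{lem}\label{comm}
For a.e.\ $t$ and every nonnegative $w\in V$, we have
$$
\Big\|\frac{(\Lambda(Ww))_+}{\sqrt W}\Big\|^2+\Big\|\frac{a\,(\Lambda(\eta w))_+}{\sqrt W}\Big\|^2
\leq C\big(\cH(w)+\|\sqrt W\Lambda w\|^2+\|w\|^2\big).
$$
\end{lem}

\begin{proof}
The equation for $s$ is not used here. Thanks to \eqref{strong}, after mollification we may assume that $s$ and $w$ are smooth. For $\chi\in C^2(0,1)$ set
$$\cC[\chi]=\Lambda(\chi(s)w)-\chi(s)\Lambda w.$$
This expression is linear in $\chi$, and
\begin{equation}
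\|\cC[\chi]\|\leq\|\chi(s)w\|_V+\|\chi(s)\Lambda w\|.\label{c1}
\end{equation}
Applying \eqref{maxp} to $\phi=(\chi(s)-\chi(s(y)))w$, we see that
\begin{equation}
\cC[\chi](y)\leq0\qquad\mbox{if $\chi$ attains its global minimum at $s(y)$}.\label{c2}
\end{equation}
Since $a\eta\simeq W$, it suffices to prove the lemma with $\cC[W]$ and $\cC[\eta]$ in place of $\Lambda(Ww)$ and $\Lambda(\eta w)$.

The function $W-2\sqrt{W(\xi)}\sqrt W$ has a global minimum at $\xi$. Thus \eqref{c2} gives $\cC[W]\leq2\sqrt W\,\cC[\sqrt W]$. As $|\nabla\sqrt W|^2\leq C\omega$, the first bound follows from \eqref{c1}.

Next, fix $\chi\in C_c^\infty(-2,2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and set
$$\chi_{j,n}=\chi(\ell-j)(\ell-j)^n,\qquad n=0,1,2.$$
Suppose that $j\leq\ell(s(y))<j+1$. By \eqref{etaW}, $\eta$ and its first two derivatives with respect to $\ell$ are bounded by $C\sigma_j^\kappa$ on $I_j$. Taylor's formula then provides numbers $c_n=c_n(y)$, with $|c_n|\leq C\sigma_j^\kappa$, such that $\sum_nc_n(\ell-j)^n\leq\eta$ on $I_j$, with equality at $s(y)$. Because $\eta\geq0$, the function $\eta-\sum_nc_n\chi_{j,n}$ is nonnegative on the whole of $(0,1)$, and it vanishes at $s(y)$. From \eqref{c2} we deduce
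$$
\frac{a\,\cC[\eta]}{\sqrt W}(y)\leq C\sqrt{W_j}\sum_{n=0}^2|\cC[\chi_{j,n}](y)|.
$$
On the other hand, $W_j\sigma_j^{-2}|\nabla s|^2\simeq\omega$ where $s\in I_j$, so that \eqref{c1} entails
$$
W_j\|\cC[\chi_{j,n}]\|^2\leq C\int_{\{s\in I_j\}}\big(\omega w^2+W|\nabla w|^2+Ww^2+W|\Lambda w|^2\big).
$$
Summation over $j$ and $n$ gives the second bound.
\end{proof}

For $t\in(0,T]$ we introduce
$$
X_t(z)^2=\sup_{[0,t]}\|z\|_{V'}^2+\int_0^t\|\sqrt az\|^2d\tau,\qquad
[w]_t^2=\int_0^t\!\!\int_\Omega\omega|w|^2.
$$
We can now prove the two Hardy-type estimates.

\begin{prop}\label{hardy}
Assume \eqref{coef} and $A\simeq a(s)$. Let $z\in L^2(0,T;H)$ solve $\cL z=G\in L^2(\Omega_T)$ with $z(0)\in H$. Then
\begin{equation}
X_t(z)+[\nabla\cN z]_t\leq C\Big(\|z(0)\|_{V'}+\int_0^t\|G\|_{V'}d\tau\Big).\label{h1}
\end{equation}
If, in addition, $G\geq0$ and $z(0)\geq0$, then
\begin{equation}
[\Lambda^{-1}z]_t\leq CX_t(z).\label{h2}
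\end{equation}
\end{prop}

\begin{proof}
The bound on $X_t(z)$ in \eqref{h1} follows from \eqref{en}. Let $D=\partial_i$ in the first case and $D=\Lambda$ in the second one, and set $w=D\cN z$. Then $w\in L^2(0,T;V)\cap H^1(0,T;V')$ and, by \eqref{rew},
$$\|w\|\leq\|z\|_{V'},\qquad\Lambda^2w=Dz,\qquad w_t=-D(Az)+D\cN(R+G).$$
We multiply \eqref{super} by $w^2$ and integrate over $\Omega$, as \eqref{strong} allows. Observe that
\begin{align*}
-\int_\Omega\nabla W\cdot\nabla(w^2)&=2\int_\Omega W|\nabla w|^2-2\int_\Omega\nabla(Ww)\cdot\nabla w\\
&=2\int_\Omega W\big(|\nabla w|^2+w^2\big)-2\big(z,D^*(Ww)\big).
\end{align*}
The term $W|\nabla w|^2$ thus appears with the same sign as $\omega w^2$. Adding $2\langle w_t,\eta w\rangle$, we find
\begin{align}
\frac12\cH(w)\leq{}&\frac d{dt}\int_\Omega\eta w^2+2\big(z,D^*(Ww)\big)+2\big(Az,D^*(\eta w)\big)\nonumber\\
&-2\big(D\cN(R+G),\eta w\big)+C\|w\|^2.\label{h3}
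\end{align}
In both cases we have
$$
\big(z,D^*(Ww)\big)+\big(Az,D^*(\eta w)\big)\leq C\|\sqrt Wz\|\big(\cH(w)^{1/2}+\|\sqrt Wz\|+\|w\|\big).
$$
For $D=\partial_i$ this follows from the Leibniz rule and \eqref{gradW}. For $D=\Lambda$ it follows from Lemma \ref{comm}, since $\Lambda w=z\geq0$ and $w\geq0$ by Lemma \ref{lin}. Recalling that $W\leq Ca$ and using Young's inequality, we turn \eqref{h3} into
$$
\frac14\cH(w)\leq\frac d{dt}\int_\Omega\eta w^2+C\|\sqrt az\|^2+C\|z\|_{V'}^2-2(D\cN G,\eta w).
$$
The last term is at most $C\|G\|_{V'}\|z\|_{V'}$ in the first case, and it is nonpositive in the second one. An integration in time yields \eqref{h1} and \eqref{h2}.
\end{proof}

It remains to bound the pressure by the two potentials appearing in Proposition \ref{hardy}.

\begin{lem}\label{press}
Let $\alpha\in(0,1/2)$, $\lambda_*\geq K^{-1}$ and $\|\lambda_*\|_{C^\alpha}\leq K$. Given $F\in H^3$, the space of triplets of functions in $H$, let $P\in V$ be the solution with zero mean to $\dv(\lambda_*\nabla P)=\dv F$. Then
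\begin{equation}
|P|\leq C\Lambda^{-1}|F|\qquad\mbox{a.e. in }\Omega.\label{p1}
\end{equation}
If $F=kz$, where $\|k\|_{C^\alpha}\leq K$ and $z\in H$, then for every $r\in(0,1]$ we also have
\begin{equation}
|P|\leq C\big(|\nabla\cN z|+r\Lambda^{-1}|z|+r^{-M}\|z\|_{V'}\big)\qquad\mbox{a.e. in }\Omega.\label{p2}
\end{equation}
Here $M=(\alpha+3)/\alpha^2$, and $C$ depends only on $\alpha$ and $K$.
\end{lem}

\begin{proof}
Let $-\Delta\Gamma_0=\delta_0-1$ in $\Omega$, and recall that $\nabla(\Gamma_0-\Gamma)$ is bounded. For fixed $x$ we set
$$F_x=\Big(\frac{\lambda_*}{\lambda_*(x)}-1\Big)\nabla\Gamma_0(\cdot-x),\qquad|F_x(y)|\leq C|x-y|^{\alpha-2}.$$
Let $\phi_x\in W^{1,3/2}(\Omega)$ solve $-\dv(\lambda_*\nabla\phi_x)=\dv F_x$. Then $\Phi_x=\lambda_*(x)^{-1}\Gamma_0(\cdot-x)+\phi_x$ satisfies $-\dv(\lambda_*\nabla\Phi_x)=\delta_x-1$. Consequently, for smooth $F$,
\begin{equation}
P(x)=\int_\Omega\nabla\Phi_x\cdot F.\label{rep}
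\end{equation}
Take $y\neq x$ and $\rho=|x-y|$. We have
$$\|F_x\|_{L^{3/2}(B_\rho(x))}\leq C\rho^\alpha,\qquad\|F_x\|_{L^2(\Omega\setminus B_\rho(x))}\leq C\rho^{\alpha-1/2}.$$
Applying Lemma \ref{ell}(iii) to these two parts of $F_x$, we see that the mean of $|\nabla\phi_x|$ over $B_{\rho/2}(y)$ is at most $C\rho^{\alpha-2}$. On this ball the $C^\alpha$-seminorm of $F_x$ is at most $C\rho^{-2}$. By the interior Schauder estimate, $|\nabla\phi_x|\leq C\rho^{\alpha-2}$ on $B_{\rho/4}(y)$, and the $C^\alpha$-seminorm of $\nabla\phi_x$ there is at most $C\rho^{-2}$. In particular, $|\nabla\Phi_x(y)|\leq C|x-y|^{-2}$. Hence \eqref{rep} extends by density to all square integrable $F$, for a.e.\ $x$, and \eqref{p1} follows.

If $F=kz$, we rewrite \eqref{rep} as
$$P(x)=-\frac{k(x)}{\lambda_*(x)}\cdot\nabla\cN z(x)+\int_\Omega E_xz,$$
where
$$E_x(y)=\nabla\Phi_x(y)\cdot k(y)-\frac{k(x)}{\lambda_*(x)}\cdot\nabla\Gamma(y-x),\qquad|E_x(y)|\leq C|x-y|^{\alpha-2}.$$
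Let now $\rho=r^{1/\alpha}$. Multiplying $E_x$ by a cutoff which vanishes in $B_\rho(x)$ and equals $1$ outside $B_{2\rho}(x)$, we obtain a function $E_x'$ with
$$\|E_x'\|_{C^\alpha}\leq C\rho^{-3},\qquad|E_x(y)-E_x'(y)|\leq Cr|x-y|^{-2}.$$
Its mollification $E_x''$ at the scale $\rho^{1+3/\alpha}=r^M$ satisfies $|E_x'-E_x''|\leq Cr$ and $\|E_x''\|_V\leq Cr^{-M}$. Therefore
$$\Big|\int_\Omega E_xz\Big|\leq Cr\Lambda^{-1}|z|(x)+Cr^{-M}\|z\|_{V'},$$
which proves \eqref{p2}.
\end{proof}

\section{Uniqueness in two and three dimensions}

We are ready to state our main result.

\begin{thm}\label{main}
Let $d=2,3$ and $T>0$, and assume (H1)--(H4). For every H\"older continuous $s_0:\Omega\to[0,1]$, problem \eqref{sy1}--\eqref{sy4} has exactly one weak solution, and this solution satisfies \eqref{reg}.

Moreover, let $s_1,s_2$ be the saturations corresponding to initial data $s_{01},s_{02}$ with $\|s_{0i}\|_{C^{\alpha_0}}\leq K$. Then
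\begin{equation}
\sup_{t\in[0,T]}\|s_2(t)-s_1(t)\|_{V'}\leq C\|s_{02}-s_{01}\|,\label{cd}
\end{equation}
where $C$ depends only on $\alpha_0$, $K$, $T$ and the functions in (H1)--(H4).
\end{thm}

\begin{oss}
Interpolating between \eqref{cd} and \eqref{reg}, we find that $s$ depends on $s_0$ in a H\"older continuous way in the uniform norm. Furthermore, any family of approximations whose subsequences cluster only at weak solutions, and which is compact, converges as a whole.
\end{oss}

\begin{oss}
In the absence of gravity, even reflection shows that Theorem \ref{main} also holds in a rectangular box with no-flow boundary conditions. We make no claim about curved boundaries, heterogeneous media or discontinuous initial data. Laws violating (H2) or (H3), such as the van Genuchten-Mualem mobilities, are not covered either.
\end{oss}

\begin{proof}
The proof consists of four steps. In the first three we consider two solutions $[s,u,p]$ and $[\tilde s,\tilde u,\tilde p]$ with $\varepsilon$-regular data $[s_0,e,s_I]$ and $[\tilde s_0,\tilde e,s_I]$, and we suppose that $z=\tilde s-s$ satisfies
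\begin{equation}
|z|\leq\varepsilon/2\qquad\mbox{in }\Omega_T.\label{close}
\end{equation}
We shall prove that
\begin{equation}
\sup_{[0,T]}\|z\|_{V'}\leq C\mathcal D,\qquad\mathcal D:=\|z(0)\|+\|\tilde e-e\|_{L^\infty(\Omega_T)},\label{key}
\end{equation}
with $C$ independent of $\varepsilon$.

\medskip
\textbf{Step 1. Decomposition into saturation levels}

By \eqref{strong}, \eqref{close} and (H1), the coefficient $A$ in \eqref{ABB} satisfies $A\simeq a(s)$. Thus Proposition \ref{hardy} applies to $\cL$. Setting $v=\tilde u-u$ and $P=\tilde p-p$, we have
\begin{equation}
\cL z=-\dv(f(s)v),\qquad v=-\lambda(s)\nabla P+kz+\tilde e-e,\qquad\dv v=0,\label{sys}
\end{equation}
where $k=g^\sharp-\lambda^\sharp\nabla\tilde p$. Owing to (H3) and \eqref{reg}, both $\lambda(s)$ and $k$ are bounded in $L^\infty(0,T;C^\alpha)$, uniformly in $\varepsilon$, for some $\alpha\in(0,1/2)$. With the corresponding $M$ of Lemma \ref{press}, we fix
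$$\kappa=\frac1{8M}.$$

Take $\zeta\in C_c^\infty(-1,1)$ such that the functions $\zeta_j=\zeta(\ell-j)$, $j\in\mathbb Z$, form a partition of unity on $(0,1)$. We split $f=\sum_jf_j$, where
$$
f_j=\zeta_jf\quad(j<0),\qquad f_j=\zeta_j(f-1)\quad(j>0),\qquad f_0=\zeta_0f+\sum_{j>0}\zeta_j.
$$
Each $f_j'$ is supported in $I_j$, and so is $f_j$ if $j\neq0$. Integrating the inequalities in (H2), we get $\min\{f,1-f\}\leq C\min\{a,\sigma\sqrt a\}$. Hence $|f_j'|\leq Ca/\sigma$ for all $j$, and $|f_j|\leq C\sigma\sqrt a$ for $j\neq0$. In view of \eqref{etaW} and \eqref{gradW}, this gives
\begin{align}
&|\nabla f_j(s)|\leq C\sigma_j^{-\kappa}\sqrt{W\omega},&&j\in\mathbb Z,\label{f1}\\
&|f_j(s)|\leq C\sigma_j^{1/2}\sqrt W,&&j\neq0.\label{f2}
\end{align}
Set
$$G_j=-\dv(f_j(s)v)=-v\cdot\nabla f_j(s).$$
These functions are bounded, and by \eqref{strong} only finitely many of them are nonzero. Using Lemma \ref{lin}, we solve
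\begin{align*}
&\cL z_j=G_j,\quad\cL Z_j=|G_j|,&&z_j(0)=Z_j(0)=0,\\
&\cL z_*=\cL Z_*=0,&&z_*(0)=z(0),\quad Z_*(0)=|z(0)|.
\end{align*}
The same lemma shows that
$$z=z_*+\sum_jz_j,\qquad|z_j|\leq Z_j,\qquad|z_*|\leq Z_*.$$
Accordingly, $P=P_e+P_*+\sum_jP_j$, where $P_e,P_*,P_j$ are given by Lemma \ref{press} with $\lambda_*=\lambda(s)$ and with $F$ equal to $\tilde e-e$, $kz_*$, $kz_j$, respectively. From \eqref{p1}, \eqref{super} and Proposition \ref{hardy} we obtain at once
\begin{equation}
X_t(z_*)+[P_*]_t+[P_e]_t\leq C\mathcal D.\label{e0}
\end{equation}

\medskip
\textbf{Step 2. Estimates for a single level}

For $\delta\in(0,1]$ we define
$$
\cV(t)^2=\int_0^t\|\sqrt Wv\|^2d\tau,\qquad
\cR(t)^2=\delta\cV(t)^2+\delta^{-3}\int_0^t(1+\overline\omega)\cV^2d\tau.
$$
In this step the constants are independent of $j$ and $\delta$ as well.

Consider first the majorant $Z_j$. Inequalities \eqref{en} and \eqref{f1} entail
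\begin{equation}
X_t(Z_j)^2\leq C\int_0^t(|G_j|,\cN Z_j)d\tau\leq C\sigma_j^{-\kappa}\cV(t)[\cN Z_j]_t,\label{e1}
\end{equation}
while \eqref{pot} and \eqref{h2} give
\begin{equation}
[\cN Z_j]_t\leq C\delta X_t(Z_j)+C\delta^{-1}\Big(\int_0^t\overline\omega(\tau)X_\tau(Z_j)^2d\tau\Big)^{1/2}.\label{e2}
\end{equation}
Using these two estimates with $\delta=1$, together with \eqref{super}, we find $X_t(Z_j)\leq C\sigma_j^{-\kappa}\cV(t)$ for all $t$. We insert this bound into the right-hand side of \eqref{e2}, now with arbitrary $\delta$, and return to \eqref{e1}. Young's inequality and \eqref{h2} then lead to
\begin{equation}
X_t(Z_j)+[\Lambda^{-1}Z_j]_t\leq C\sigma_j^{-\kappa}\cR(t).\label{e3}
\end{equation}
Notice that $X_t(z_j)\leq X_t(Z_j)$, since $|\Lambda^{-1}z_j|\leq\Lambda^{-1}Z_j$. For $j=0$, \eqref{e3} and \eqref{p1} therefore yield
\begin{equation}
X_t(z_0)+[P_0]_t\leq C\cR(t).\label{e4}
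\end{equation}

The bound \eqref{e3} is not summable in $j$. For $j\neq0$ we thus exploit the divergence form of $G_j$, which by \eqref{f2} implies $\|G_j\|_{V'}\leq C\sigma_j^{1/2}\|\sqrt Wv\|$. Splitting the time interval at $(t-\delta)_+$ and recalling that $\cV$ is nondecreasing, we get
$$
\Big(\int_0^t\|\sqrt Wv\|d\tau\Big)^2\leq2\delta\cV(t)^2+2T\cV\big((t-\delta)_+\big)^2\leq C\cR(t)^2.
$$
Hence \eqref{h1} gives
\begin{equation}
X_t(z_j)+[\nabla\cN z_j]_t\leq C\sigma_j^{1/2}\cR(t).\label{e5}
\end{equation}
We now combine \eqref{p2} with \eqref{super}, \eqref{e3} and \eqref{e5}. This gives
$$[P_j]_t\leq C\big(r^{-M}\sigma_j^{1/2}+r\sigma_j^{-\kappa}\big)\cR(t),\qquad\forall r\in(0,1].$$
For $r=\sigma_j^{2\kappa}$ the factor in parentheses equals $\sigma_j^{1/4}+\sigma_j^\kappa$. Consequently,
\begin{equation}
X_t(z_j)+[P_j]_t\leq C\sigma_j^\kappa\cR(t).\label{e6}
\end{equation}
Summing \eqref{e0}, \eqref{e4} and \eqref{e6}, we arrive at
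\begin{equation}
X_t(z)+[P]_t\leq C\big(\cR(t)+\mathcal D\big).\label{e7}
\end{equation}

\medskip
\textbf{Step 3. Weighted estimate of the velocity}

We test $\dv v=0$ with $WP$ and eliminate $\nabla P$ by means of \eqref{sys}. We obtain
$$
\int_\Omega\frac W{\lambda(s)}|v|^2=\int_\Omega\frac W{\lambda(s)}v\cdot(kz+\tilde e-e)+\int_\Omega Pv\cdot\nabla W.
$$
On account of \eqref{gradW}, it follows that
$$\|\sqrt Wv\|^2\leq C\Big(\|\sqrt az\|^2+\mathcal D^2+\int_\Omega\omega P^2\Big).$$
Integrating in time and using \eqref{e7}, we deduce
$$
\cV(t)^2\leq C\delta\cV(t)^2+C\delta^{-3}\int_0^t(1+\overline\omega)\cV^2d\tau+C\mathcal D^2.
$$
We fix $\delta$ so that $C\delta\leq1/2$. The Gronwall lemma and \eqref{super} give $\cV(T)\leq C\mathcal D$. Then $\cR(T)\leq C\mathcal D$, and \eqref{key} follows from \eqref{e7}.

\medskip
\textbf{Step 4. Existence, continuous dependence and uniqueness}

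Let us first remove assumption \eqref{close}. The convex combinations of the two sets of data are again $\varepsilon$-regular, with the same $\alpha_0$ and $K$. By Proposition \ref{regsol}(ii), the corresponding saturations $s^\theta$, $\theta\in[0,1]$, form a continuous path from $s$ to $\tilde s$ in $C(\Omega\times[0,T])$. For $n$ large enough, $s^{i/n}$ and $s^{(i+1)/n}$ satisfy \eqref{close} for all $i=0,\dots,n-1$. Their difference is then bounded in $L^\infty(0,T;V')$ by $C\mathcal D/n$. Summing over $i$, we obtain \eqref{key} in general.

Given $s_0$ as in the statement, we mollify $\varepsilon+(1-2\varepsilon)s_0$ at the scale $\varepsilon$ and call the result $s_0^\varepsilon$. We also set $s_I^\varepsilon=\varepsilon+(1-2\varepsilon)s_I$. The solutions to $(P_0)$ with these data satisfy \eqref{reg} uniformly in $\varepsilon$. Testing \eqref{sy1} with $\beta(s)$ bounds $\beta(s)$ in $L^2(0,T;V)$, and hence $s_t$ in $L^2(0,T;V')$. Along a subsequence, the saturations converge uniformly, while the velocities and the pressure gradients converge weakly star. The limit is a weak solution to \eqref{sy1}--\eqref{sy4}.

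Finally, let $[s_i,u_i,p_i]$, $i=1,2$, be \emph{arbitrary} weak solutions with initial data $s_{0i}$. They satisfy \eqref{reg}. Let $s_i^\varepsilon$ be given by Proposition \ref{regsol}(i), with velocity $u_i$ and data $s_{0i}^\varepsilon$, $s_I^\varepsilon$. By \eqref{diff} and \eqref{en}, $s_i^\varepsilon\to s_i$ in $L^\infty(0,T;V')$. Moreover, Proposition \ref{hol} bounds $s_i^\varepsilon$ in a fixed H\"older space, so the convergence is uniform. Observe now that $[s_i^\varepsilon,u_i,p_i]$ is the solution to $(P_e)$ with
$$
e=e_i^\varepsilon:=\big(\lambda(s_i^\varepsilon)-\lambda(s_i)\big)\nabla p_i+g(s_i)-g(s_i^\varepsilon).
$$
These data satisfy \eqref{data} with a smaller exponent and a larger constant, both independent of $\varepsilon$, and $e_i^\varepsilon\to0$ in $L^\infty(\Omega_T)^3$. Hence \eqref{key} gives
$$
\sup_{[0,T]}\|s_2^\varepsilon-s_1^\varepsilon\|_{V'}\leq C\big(\|s_{02}^\varepsilon-s_{01}^\varepsilon\|+\|e_2^\varepsilon-e_1^\varepsilon\|_{L^\infty(\Omega_T)}\big),
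$$
and we obtain \eqref{cd} by letting $\varepsilon\to0$. If $s_{01}=s_{02}$, then $s_1=s_2$, and \eqref{sy2}, \eqref{sy3} imply $p_1=p_2$ and $u_1=u_2$.
\end{proof}

\end{document}
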